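# Periodic oscillations and shedding cascades in the trap-dominated Gunn effect

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a rigorous analysis of the trap-dominated Gunn effect in a sample of large length $L$ under dc voltage bias, assuming that the net ionization rate per unit current decreases with the field. Let $c_+$ and $c_-$ be the speeds of the back and the front of a solitary wave at the critical current of the contact. If $c_->2c_+$, every sufficiently long sample has a time-periodic solution, which converges to the cycle previously found by formal asymptotics. The creation of waves is shown to obey a scalar relay equation with an explicit delay proportional to $\ln L$. If $\frac32c_+<c_-<2c_+$, the number of waves shed is unbounded as $L\to\infty$: the contact emits a geometric cascade of $[1+o(1)]\ln L/\ln q$ waves, where $q=c_+/(2c_+-c_-)$.

## I. INTRODUCTION

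Cooled, closely compensated p-type Ge displays a slow version of the Gunn effect. Under dc voltage, high-field domains are born at the injecting contact, cross the sample and make the current oscillate [1]. The standard reduced model [2,3] is

$$
\frac{\partial A}{\partial t}=J\,k(E)\,[a(E)-A],\qquad \frac{\partial E}{\partial x}=\frac{J}{V(E)}-A, \tag{1}
$$

$$
E(0,t)=\rho J(t),\qquad \frac1L\int_0^L E\,dx=\phi . \tag{2}
$$

Here $E$ is the field, $A$ the ionized acceptor concentration and $J(t)$ the current density. In terms of the drift velocity $V$, the ionization and recombination coefficients $K,R$ and the compensation ratio $\alpha$,

$$
k=\frac{K+R}{V},\qquad a=\frac{\alpha K}{K+R}-1 .
$$

The stationary characteristic $j=aV$ is N-shaped, with a maximum $j_M$ at $E_M$ and a minimum $j_m>0$ at $E_m$. For $j_m<J<j_M$, the roots of $j(E)=J$ are $E_1(J)<E_2(J)<E_3(J)$.

Bonilla, Hernando, Herrero, Kindelan and Velázquez [3] studied (1)–(2) by matched asymptotic expansions as $L\to\infty$. In their description, regions with fields $E_1$ and $E_3$ are separated by increasing and decreasing fronts with speeds $c_+(J)$ and $c_-(J)$. A wave is shed when the current reaches the value $J_c$ at which $\rho J=E_2(J)$. They constructed a formal periodic cycle for $c_->2c_+$ and predicted multiple shedding otherwise.

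For a related model, Bonilla and Cantalapiedra [4] gave the rough estimate $(n+1)c_+=nc_-$ for the number $n$ of waves shed as $L\to\infty$. Cantalapiedra, Bergmann, Bonilla and Teitsworth [5] found chaos numerically in the multiple shedding regime of (1)–(2). They reproduced it with a front model whose emission delays were fitted to simulations. Front models with postulated emission rules have also been used for superlattices [6], and the formal theory has been extended to other pulse shapes [7]. We know of no earlier proof that (1)–(2) has a large-amplitude periodic solution, and of no proof of an emission rule.

This paper contains three results.

1. For $c_->2c_+$ we prove that the periodic oscillation exists and that the asymptotics of [3] hold for all time (Theorem 1). The whole bias range $E_1(J_c)<\phi<E_3(J_c)$ is covered.
2. We reduce shedding to an explicitly solvable relay equation with no adjustable constants (Theorem 3).
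3. For $\frac32c_+<c_-<2c_+$ we prove that the number of waves shed grows like $\ln L$, and we find the coefficient (Theorem 2).

All three use a monotonicity hypothesis, (M) below, which the formal theory does not assume. The logarithmic width and delay of the injecting layer already appear in the formal calculation of [3]. Our comparison arguments adapt ideas of Fife and McLeod [8], Aronson and Weinberger [9] and Chen [10].

Section II states the hypotheses and results. Section III estimates the outer and inner solutions and combines them through the bias condition. Section IV treats shedding and proves the theorems, and Section V lists what remains open. The Appendices contain the analysis of the injecting layer and an example with explicit front speeds.

## II. MODEL SYSTEM AND MAIN RESULTS

### A. Hypotheses and comparison principle

Fix currents $j_m<J_-<J_+<j_M$, and put $E_-=E_1(J_-)$ and $E_+=E_3(J_+)$. We assume the following throughout.

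**(H1)** On $[E_-,E_+]$ the functions $V,K,R$ are smooth and positive, and $V'>0$. Moreover $j'<0$ on $(E_M,E_m)$, and $j'>0$ outside $[E_M,E_m]$.

**(H2)** We have $\rho J\in[E_-,E_+]$ for $J\in[J_-,J_+]$. There is $J_c\in(J_-,J_+)$ with $\rho J_c=E_2(J_c)$, and $E_1(J_c)<\phi<E_3(J_c)$.

**(M)** $\partial_E\{k(E)[a(E)-A]\}<0$ for all $E\in[E_-,E_+]$ and $A\in a([E_-,E_+])$.

The expression in braces equals $[(\alpha-1-A)K-(1+A)R]/V$. Thus (M) holds, for instance, if $(K/V)'\le0<(R/V)'$, which describes field-enhanced trapping. Taking $A=a(E)$ in (M) gives $a'<0$.

We use the injected charge $\tau=\int_0^tJ\,dt$ as time. Speeds are thereby divided by $J$, and $c_-/c_+$ is unchanged. With $u=-A$, Eq. (1) becomes

$$
u_\tau=G(u,E)\equiv-k(E)[u+a(E)],\qquad E_x=H(u,E,J)\equiv u+\frac{J}{V(E)} . \tag{3}
$$

Now $G_E>0$, $H_J>0$ and $H_E=-B$, where $B=JV'/V^2>0$.

Write $\mathbf u=(u,E)$, $\mathbf e(E)=(-a(E),E)$ and $\mathbf e_i(J)=\mathbf e(E_i(J))$. Vectors are ordered componentwise. A set of points is *low* if $\mathbf u\le\mathbf e(E_M)$ on it, and *high* if $\mathbf u\ge\mathbf e(E_m)$ on it.

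A *driven solution* solves (3) with a prescribed continuous current $J(\tau)\in[J_-,J_+]$ and satisfies $\mathbf e(E_-)\le\mathbf u\le\mathbf e(E_+)$. On a rectangle of the $(x,\tau)$ plane it is obtained by Picard iteration from $u$ on the bottom and $E$ on the left side. The signs of $G$ and $H$ make the stated range invariant. On the whole line $u$ alone determines $E$, because $H_E<0$.

Since $u_{x\tau}=-ku_x+G_EH$, the bound $|u_x|\le M_0$ is preserved if $M_0\ge\max|G_EH|/\min k$. We fix such an $M_0$.

**Lemma 1.** *There are $C,\Lambda,\nu>0$ with the following property. Let $\mathbf u,\tilde{\mathbf u}$ be driven solutions with $J\le\tilde J$ on a rectangle whose lower left corner is the origin. Let $\delta_1,\delta_2\ge0$ be upper bounds for $u-\tilde u$ on the bottom and for $E-\tilde E$ on the left side. Then*

$$
\mathbf u-\tilde{\mathbf u}\le C\delta_1e^{\Lambda x-\nu\tau}+C\delta_2e^{\Lambda\tau-\nu x}. \tag{4}
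$$

*Proof.* The difference $(y,z)$ satisfies

$$
y_\tau=-ky+\beta z,\qquad z_x\le-Bz+y, \tag{5}
$$

with coefficients between fixed positive constants. Variation of constants gives a Volterra system with positive kernels, so (5) has a comparison principle. The pair $e^{\lambda\tau+\mu x}(\mu+\min B,\,1)$ is a supersolution if

$$
\mu+\min B>0,\qquad(\lambda+\min k)(\mu+\min B)\ge\max\beta .
$$

Take $(\lambda,\mu)=(-\nu,\Lambda)$ and $(\Lambda,-\nu)$, with $\nu$ small and $\Lambda$ large. ∎

Thus ordered data give ordered solutions, and both old data and distant data are forgotten exponentially.

For a fixed profile $u$, the derivative $z=\partial E/\partial J$ solves $z_x=-Bz+1/V$ with $z(0)=\rho$. It is bounded below uniformly in $L$, so the bias condition determines $J$ as a Lipschitz function of $u$. The voltage-biased problem is therefore an ordinary differential equation in $C[0,L]$. Its solution is unique, depends continuously on the data, and continues while $J$ stays inside $(J_-,J_+)$. We extend it to $x>L$ as a driven solution, taking the initial $u$ constant there. This does not affect $[0,L]$.

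### B. Statement of the results

The front speeds $c_\pm(J)$ are constructed in Lemma 4. The high-field fraction of a sample that carries the current $J$ is

$$
h(J)=\frac{\phi-E_1(J)}{E_3(J)-E_1(J)} .
$$

Wherever $0<h<1$,

$$
h'=-\frac{1}{E_3-E_1}\left[\frac{1-h}{j'(E_1)}+\frac{h}{j'(E_3)}\right]<0 .
$$

Put $h_c=h(J_c)$ and $m=-1/h'(J_c)$. Evaluating coefficients at $J_c$ and $E_2(J_c)$, define

$$
\kappa=-\frac{j'}{V},\qquad\theta=\frac{B+\kappa}{k},\qquad \ell=\ln L,\qquad X=\frac{\ell}{\kappa},\qquad D=\theta X . \tag{6}
$$

We observe the contact through the scaled current and through a short interval just beyond the injecting layer:

$$
w=L(J-J_c),\qquad I=[x_I,\,x_I+\ell^{1/4}],\qquad x_I=X+\ell^{1/4}.
$$

A *wave is shed* when $I$ is high during a time interval of length comparable to $\ell$. Whenever we count waves, $I$ will be low at all times farther than $o(\ell)$ from these intervals, so the count is unambiguous. Speeds written without an argument are taken at $J_c$. All $o(\cdot)$ terms refer to $L\to\infty$ and are uniform over the solutions considered.

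*Initial data.* Stationary driven solutions have the form $\mathbf e(F(x))$, where

$$
V(F)F'=J-j(F). \tag{7}
$$

Let $F_J$ be the solution with $F_J(0)=\rho J$. If $J<J_c$, it tends to $E_1(J)$ as $x\to\infty$. Fix $J_a<J_b<J_c$ with $J_a$ close to $J_c$, put $y_a=1-h(J_a)$, and then fix a small $\delta>0$. None of these numbers depends on $L$.

Let $\mathcal K$ consist of the profiles $u$ in the admissible range, with Lipschitz constant at most $M_0$, such that

$$
\begin{aligned}
u&\le-a(F_{J_b}) &&\text{on }[0,(y_a-\delta)L],\\
|u+a(E_1(J_a))|&\le\delta &&\text{on }[\delta L,(y_a-\delta)L],\\
|u+a(E_3(J_a))|&\le\delta &&\text{on }[(y_a+\delta)L,L].
\end{aligned}
$$

This is a nonempty compact convex set of step-like profiles.

*The limit cycle.* Suppose that $c_->2c_+$ and that $c_+(J^*)=c_-(J^*)$ for some $J^*\in(J_-,J_c)$. Take the largest such $J^*$. In the variables $x/L$ and $s=\tau/L$, define

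$$
\bar S(s)=[\xi_+,\xi_-]\cup[1-h_c+\xi_+,\infty),\qquad \frac{d\xi_\pm}{ds}=c_\pm(\bar J),\qquad h(\bar J)=|\bar S\cap[0,1]|, \tag{8}
$$

with $\xi_\pm(0)=0$. Let $\bar E$ equal $E_3(\bar J)$ on $\bar S$ and $E_1(\bar J)$ elsewhere. The motion has the following stages.

1. At first $dh/ds=c_-(\bar J)-2c_+(\bar J)$. This lasts until the old front leaves the sample or is overtaken by the new wave.
2. If the old front leaves first, then $dh/ds=c_-(\bar J)-c_+(\bar J)$ until $\xi_-=1$.
3. Finally $dh/ds=-c_+(\bar J)$, until $h$ returns to $h_c$ at a time $P$.

These are the stages of [3], together with the possibility of overtaking. Each is a scalar autonomous equation, whose right side cannot change sign along a solution. Hence $J^*<\bar J<J_c$ for $0<s<P$.

**Theorem 1.** *Assume that $c_->2c_+$ and that $J^*$ exists as above. For all sufficiently large $L$:*

*(i) Every solution starting in $\mathcal K$ is global. There are times $\tau_n$, with $\tau_{n+1}-\tau_n=[P+o(1)]L$, such that*

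$$
|J(\tau_n+Ls)-\bar J(s)|+\int_0^1|E(Ly,\tau_n+Ls)-\bar E(y,s)|\,dy=o(1)
$$

*uniformly in $n\ge0$ and $0\le s\le P$.*

*(ii) Exactly one wave is shed in each cycle, and the maximum current in the cycle is $J_c+[1+o(1)]\,mc_+D/L$.*

*(iii) At least one of these solutions is periodic. In the original time $t$, its period is $L\int_0^Pds/\bar J(s)+o(L)$.*

**Theorem 2.** *Assume that $c_+<c_-<2c_+$. For large $L$, every solution starting in $\mathcal K$ reaches $w=-1$ at a first time $\tau_0$. Within a further time $O(\ell)$ it sheds one wave and begins a second.*

*Assume in addition that $c_->\frac32c_+$, and put $q=c_+/(2c_+-c_-)$. For every sufficiently small fixed $s_1>0$, the number of waves shed during $[\tau_0,\tau_0+s_1L]$ is*

$$
[1+o(1)]\,\frac{\ln L}{\ln q}. \tag{9}
$$

*Number these waves from $0$. For each fixed $n\ge1$, the time between the births of waves $n$ and $n+1$ is*

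$$
D\left[q^n\Big(q+\frac{c_-}{2(c_--c_+)}\Big)+o(1)\right]. \tag{10}
$$

## III. ASYMPTOTIC ANALYSIS

In this section $\mathcal I$ is any compact subinterval of $(J_-,J_+)$ on which $0<h<1$. Constants may depend on $\mathcal I$ but not on $L$. The small constants $\eta_0$ and $\nu$ are decreased when necessary.

### A. Outer solutions

A spatially uniform driven solution satisfies

$$
u+\frac{J}{V(E)}=0,\qquad u_\tau=\frac{k(E)}{V(E)}\,[J-j(E)] . \tag{11}
$$

The first equation makes $E$ an increasing function of $u$ and $J$. Low solutions stay low and high solutions stay high. For constant $J$ they converge to $\mathbf e_1(J)$ and $\mathbf e_3(J)$, respectively.

Let $\mathbf u_i=(u_i,\mathcal E_i)$, $i=1,3$, be the solutions of (11) driven by the actual current, with $u_i(0)=-a(E_i(J_a))$. Define $\Theta(\tau)$ by

$$
\phi=(1-\Theta)\,\mathcal E_1+\Theta\,\mathcal E_3 . \tag{12}
$$

**Lemma 2.** *Let $J_0\in\mathcal I$.*

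*(a) If the square $[x-r,x]\times[\tau-r,\tau]$ is low and $|J-J_0|\le\eta_0$ on it, then $|\mathbf u(x,\tau)-\mathbf u_1(\tau)|\le Ce^{-\nu r}$. The same holds for a high square and $\mathbf u_3$.*

*(b) Put $y_i=u_i+a(E_i(J_0))$ and $\mathbf y=(y_1,y_3)$. If $J-J_0$ and $\mathbf y$ stay sufficiently small on $[\tau',\tau]$, then*

$$
|J(\tau)-J_0|\le Ce^{-\nu(\tau-\tau')}|\mathbf y(\tau')|+C\sup_{\tau'\le\tau''\le\tau}e^{-\nu(\tau-\tau'')}|\Theta(\tau'')-h(J_0)| .
$$

*Proof.* (a) Compare with uniform solutions at the currents $J_0\pm\eta_0$, using Lemma 1. After a bounded margin is removed from the bottom and left of the square, both $\mathbf u$ and $\mathbf u_1$ lie between $\mathbf e_1(J_0-2\eta_0)$ and $\mathbf e_1(J_0+2\eta_0)$.

At $\mathbf e_1$ the coefficients of (5) satisfy $kB-\beta=kj'/V>0$. On the smaller square we may therefore use the supersolutions with $(\lambda,\mu)=(-\nu,0)$ and $(0,-\nu)$. This gives the estimate. The high case is identical.

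(b) Solving (12) and the first equation of (11) for $J$ gives

$$
J-J_0=-\mathbf g\cdot\mathbf y+O\big(|\mathbf y|^2+|\Theta-h(J_0)|\big),\qquad g_i>0 .
$$

The second equation of (11) linearizes to $y_i'=-\mu_iy_i+b_i(J-J_0)$. Here $\mu_i=kj'/(VB)>0$ and $b_i=\beta/(VB)>0$, evaluated at $\mathbf e_i(J_0)$.

The resulting matrix $-\operatorname{diag}(\mu_i)-\mathbf b\,\mathbf g^T$ has negative trace and determinant $\mu_1\mu_3+\mu_1b_3g_3+\mu_3b_1g_1>0$. It is thus stable. Variation of constants gives the claim, with the quadratic terms absorbed by smallness. ∎

### B. Inner solutions

#### 1. Injecting layer

The layer acts as a switch that reads the sign of $J-J_c$ with delay $D$. The next lemma is proved in Appendix A.

**Lemma 3.** *There is $N_0$ such that the following holds for large $L$. Consider a driven solution with $E(0,\tau)=\rho J$, and put*

$$
\mathcal W=[\tau-N_0\ell,\tau],\qquad \mathcal W'=[\tau-D-\ell^{3/4},\,\tau-D+\ell^{3/4}].
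$$

*(a) If $w\ge-\ell^2$ on $\mathcal W$ and $w\ge1$ on $\mathcal W'$, then $I$ is high at time $\tau$.*

*(b) If $w\le\ell^2$ on $\mathcal W$ and $w\le-1$ on $\mathcal W'$, then $I$ is low at time $\tau$.*

*(c) If $|w|\le\ell^2$ on $\mathcal W$, then $\int_0^{x_I}|E(x,\tau)-E_2(J_c)|\,dx=o(\ell)$.*

We enlarge $N_0$ so that $\nu N_0\ge2$.

#### 2. Traveling wavefronts

A wave $E=F(\zeta)$, with $\zeta=(x-c\tau)/\sqrt c$ and constant $J$, satisfies

$$
F''+\Gamma(F,c)F'+f(F)=0,\qquad\Gamma=\sqrt c\,B-\frac{k}{\sqrt c},\qquad f=\frac kV(J-j). \tag{13}
$$

The next lemma uses a classical shooting argument; see [11] for related equations.

**Lemma 4.** *For each $J\in[J_-,J_+]$ there is a unique speed $c_+(J)>0$ with an increasing front from $E_1$ to $E_3$. There is a unique speed $c_-(J)>0$ with a decreasing front from $E_3$ to $E_1$. Both are $C^1$ in $J$. Adding to $a$ a small smooth nonnegative bump supported in $(E_m,E_3(J))$ strictly increases $c_+(J)$ and strictly decreases $c_-(J)$.*

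*Proof.* Put $v=F'$, so that $dv/dF=-\Gamma-f/v$. We have $f<0$ on $(E_1,E_2)$ and $f>0$ on $(E_2,E_3)$. Hence the unstable separatrix of $(E_1,0)$ is a positive graph $v_1$ over the first interval, and the stable separatrix of $(E_3,0)$ is a positive graph $v_3$ over the second. Let $Q(c)=v_1(E_2)-v_3(E_2)$.

For speeds $c<\hat c$ we have $\hat\Gamma>\Gamma$ and

$$
\frac{d(v-\hat v)}{dF}=\hat\Gamma-\Gamma+\frac{f}{v\hat v}(v-\hat v). \tag{14}
$$

Integrating from the saddles shows that $v_1-\hat v_1$ and $\hat v_3-v_3$ lie between $0$ and $\int(\hat\Gamma-\Gamma)\,dF$. So $Q$ is continuous and nonincreasing. Moreover,

$$
v_1(E_2)\ge-\int_{E_1}^{E_2}\Gamma\,dF,\qquad v_3(E_2)\ge\int_{E_2}^{E_3}\Gamma\,dF .
$$

Thus $Q$ runs from $+\infty$ to $-\infty$ as $c$ runs from $0$ to $\infty$.

At a zero of $Q$ the common value is positive. Otherwise one orbit would enter $(E_2,0)$ and another would leave it, both without rotating, which is impossible because $f'(E_2)>0$. Hence $Q$ is smooth in $(c,J)$ near the zero, and the differentiated form of (14) gives $Q_c<0$. This proves existence, uniqueness and smoothness of $c_+$. The first equation of (3) keeps the $u$ component of the front between its two limits.

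The bump lowers $f$ inside $(E_2,E_3)$. The same comparison shows that it strictly lowers $v_3(E_2)$, so it raises $Q$ and $c_+$. For decreasing fronts, reversing $\zeta$ replaces $\Gamma$ by $-\Gamma$ and reverses the dependence on $c$. ∎

**Lemma 5.** *There is $C_0$ such that for each small $\eta>0$ there are $T,r$ with the following property. Let $J_0\in\mathcal I$, $T\le T'\le2T$ and $Z-Y\ge r$. Consider a driven solution on $[Y-r,Z+r]\times[0,T']$ with $|J-J_0|\le\eta$. If $[Y,Z]$ is high at time $0$, then*

$$
\big[\,Y+(c_+(J_0)+C_0\eta)T',\ Z+(c_-(J_0)-C_0\eta)T'\,\big]
$$

*is high at time $T'$. The same holds for low intervals, with $c_+$ and $c_-$ exchanged.*

*Proof.* Replacing $\eta$ by $2\eta$, we may take $J_0$ from a finite set. Let $\mathbf v^+$ be the driven solution on the line with current $J_0-2\eta$ whose initial $u$ component is $-a(E_-)$ for $x\le0$, is $-a(E_m)$ for $x\ge1$, and is linear in between. Let $\mathbf v^-$ have the reflected data.

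By (11) and Lemma 1, at some finite time $\mathbf v^\pm$ exceeds $\mathbf e_1(J_0-3\eta)$ everywhere by a positive margin. At that time it also exceeds $\mathbf e_3(J_0-3\eta)$ for large $\pm x$. It then lies above a translate of the corresponding front with current $J_0-3\eta$, and it stays above that front.

The speeds are Lipschitz in $J$. So, for large $T$ and $\tau\ge T$, both solutions exceed $\mathbf e(E_m)$ by a fixed margin on the following half-lines:

$$
\mathbf v^+:\ x\ge(c_+(J_0)+C_0\eta)\tau,\qquad\mathbf v^-:\ x\le(c_-(J_0)-C_0\eta)\tau .
$$

Any window $[x-r,x]$ lies in $(-\infty,Z]$ or in $[Y,\infty)$. On it the initial $u$ dominates that of $\mathbf v^+(\cdot-Y)$ or $\mathbf v^-(\cdot-Z)$, respectively. By (4), comparison on this window has an error at most $Ce^{2\Lambda T-\nu r}$ at $x$. For large $r$ this is below the margin. Reversing the inequalities proves the statement for low intervals. ∎

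Lemma 5 can be iterated. The ends of a low or high interval then move at the front speeds, with a loss of at most $C_0\eta$ per unit time, while its length exceeds $r$. These losses accumulate, and we shall need front positions to within $o(\ell)$ after times of order $L$. The next lemma removes the accumulated error.

**Lemma 6.** *Assume that $d\equiv c_--c_+>0$. There are $W_0,C_1$ with the following property. Suppose that $|u_x|\le M_0$ and that an interval of length $W\ge W_0$ separates a low interval from a high one, in either order. From time $C_1W$ on, they are separated by an interval of length at most $2W_0$. This holds as long as $|J-J_c|\le\eta_0$ and both adjacent intervals remain longer than $C_1W$.*

*Proof.* Fix $\eta_1$ with $4C_0\eta_1<d$, and let $r_1$ be the corresponding length in Lemma 5. Call a high interval of length $r_1$ a *nucleus*. A nucleus grows at a rate of at least $d/2$.

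*Step 1: away from nuclei the field stays below $E_3(J_c)$.* By (11) and Lemma 1, after a bounded time and away from $x=0$,

$$
(y,z)\equiv\mathbf e_3(J_c+2\eta_0)-\mathbf u\ge0,\qquad z_x\ge y-Cz .
$$

Suppose that $[x-r_1,x]$ is not a nucleus. At one of its points, $y$ or $z$ exceeds a fixed positive constant. Since $y$ is Lipschitz, integration gives $z(x)\ge2\delta_0$, with $\delta_0>0$ independent of $\eta_0$. For small $\eta_0$ it follows that $E(x)\le E_3(J_c)-\delta_0$.

*Step 2: a modified system.* Add to $a$ a bump supported between $\max\{E_m,E_3(J_c)-\delta_0\}$ and $E_3(J_c)$, small enough to preserve (H1) and (M). By Lemma 4, the new speeds at $J_c$ satisfy

$$
\tilde c_+\ge c_++2\nu_1,\qquad\tilde c_-\le c_--2\nu_1
$$

for some $\nu_1>0$. By Step 1, our solution also solves the modified system away from nuclei.

*Step 3: contraction.* Translate so that the separating interval is $[0,W]$ at time $0$, with the low interval on its left. Consider the strip $|x-c_+\tau|\le W/4$, $0\le\tau\le W/\nu_1$.

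Suppose that the strip contains no nucleus. Apply Lemma 5 for the modified system to a bounded piece at the right end of the low interval, and the original lemma to the rest. That end advances with speed at least $c_++\nu_1$ until it has gained $W/8$ on the line $x=c_+\tau$.

Suppose instead that the strip contains a nucleus. Its right end reaches the old high interval within a further time $4W/d$. Its left end stays below $c_+\tau+W/4+C_0\eta_0\tau+O(1)$.

Put $M=1/\nu_1+4/d$. In either case, the separation at time $MW$ is at most

$$
\tfrac78W+2C_0\eta_0MW+O(1)\le\tfrac9{10}W,
$$

if $\eta_0$ is small and then $W_0$ is large. The opposite orientation is treated in the same way along $x=c_-\tau$, using $\tilde c_-$.

Iterate this contraction until the separation is at most $W_0$, which takes a time at most $10MW$. Then repeat it with $W=W_0$. Lemma 5 covers the intermediate times. ∎

### C. Combining the outer and inner solutions

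A *pattern* is a bounded number of intervals $[Y_i(\tau),Z_i(\tau)]\subset[X,\infty)$ whose ends move with bounded speed. The intervals may be degenerate, unbounded or overlapping. Their union is $S(\tau)$. A solution *follows the pattern within $W$* if:

- each interval $[Y_i+W,Z_i-W]$ is high;
- each point $x\ge x_I$ outside all the intervals $[Y_i-W,Z_i+W]$ is low.

**Lemma 7.** *Suppose that during $[\tau-2N_0\ell,\tau]$ the current stays within $\eta_0$ of a point of $\mathcal I$. Suppose also that the solution follows a pattern within $W$ during this time, with $1\le W\le\eta_0L$. Then*

$$
L\,h(J(\tau))=|S(\tau)\cap[0,L]|+\gamma X+O(W+\ell),\qquad\gamma=\frac{E_2-E_1}{E_3-E_1}\bigg|_{J_c}. \tag{15}
$$

*If also $|w|\le\ell^2$ during this time, the error is $O(W)+o(\ell)$.*

*Proof.* Let $\tau-N_0\ell\le\tau'\le\tau$. Suppose that $x$ is at distance $\varrho>W$ from $x_I$ and from the ends of the pattern. Then $(x,\tau')$ is the upper right corner of a square of side $\min\{N_0\ell,(\varrho-W)/C\}$ that is high if $x\in S(\tau')$ and low otherwise. Integrating Lemma 2(a) and using (2) and (12), we get

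$$
L\Theta(\tau')=|S(\tau')\cap[0,L]|+\int_0^{x_I}\frac{E-\mathcal E_1}{\mathcal E_3-\mathcal E_1}\,dx+O(W).
$$

The integral is always $O(\ell)$. If $|w|\le\ell^2$, it equals $\gamma X+o(\ell)$ by Lemma 3(c).

Define $J_0$ by $Lh(J_0)=|S(\tau)\cap[0,L]|+\gamma X$. By (11) and (12), the quantities $J-J_0$ and $\mathbf y$ of Lemma 2(b) are $O(\eta_0)$ for these $\tau'$. Also, $L|\Theta(\tau')-h(J_0)|$ is at most $C(\tau-\tau')$ plus the asserted error. Lemma 2(b) now gives (15). ∎

**Lemma 8.** *Let $\bar S(s)$, $0\le s\le s_2$, consist of one or two intervals whose left and right ends have speeds $c_+(\bar J)<c_-(\bar J)$. Here $h(\bar J)=|\bar S\cap[0,1]|$, and $\bar J$ is interior to $\mathcal I$. Assume that for $-2N_0\ell\le\tau\le0$:*

- *$|J-\bar J(0)|\le\varepsilon$, and the solution follows $X+L\bar S(0)$ within $\varepsilon L$;*
- *each interval of this pattern has its ends within $\varepsilon L$ of those of a high interval of length at least $\sqrt\ell$.*

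*If $\varepsilon$ is small and $L$ is large, then $|J(Ls)-\bar J(s)|\le C\varepsilon$ and the solution follows $X+L\bar S(s)$ within $C\varepsilon L$, for as long as $I$ stays low.*

*Proof.* Put $\eta(s)=C_2\varepsilon e^{C_3s}$. While $|J-\bar J|\le\eta$, iterate Lemma 5, using finitely many values of its parameter. The high intervals grow, so the lemma remains applicable to them. The first low interval stays attached to $I$. Hence the pattern is followed within $L[2\varepsilon+C\eta(s)/C_3]$.

Lemma 7 then gives $|J-\bar J|\le C[\varepsilon+\eta(s)/C_3]$. This is less than $\eta(s)/2$ if $C_2$ and $C_3$ are large, so the bound persists by continuity. ∎

## IV. SHEDDING OF NEW WAVES

### A. Approach to the critical current

We say that a solution is *ready* at time $\tau_*$, with spacing $N$, if $w(\tau_*)=-1$ and the following conditions hold during $[\tau_*-5N_0\ell,\tau_*]$.

- We have $J\ge J_c-\eta_0$ and $w\le-1$.
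- The half-line $[x_I,\infty)$ consists of alternately low and high intervals, beginning with a low one. They are separated by one or three interfaces of length at most $2W_0$.
- The interfaces lie in the sample, at least $N\ell$ from each other and from both contacts.

The motion of these interfaces removes high-field length at the rate $p=c_+$ if there is one of them, and $p=2c_+-c_-$ if there are three.

**Lemma 9.** *Let $c_->c_+$. Let $s_a$ be the time in which the equation $dh(\bar J)/ds=-c_+(\bar J)$ carries $J_a$ to $J_c$. For every $N$ and large $L$, a solution starting in $\mathcal K$ first reaches $w=-1$ at a time $\tau_0=[s_a+O(\delta)]L$. It is then ready, with one interface at $(1-h_c)L+O(\ell)$.*

*Proof.* With the trial current $J_a$, the initial mean field is $\phi+O(\delta)$. Hence $J(0)=J_a+O(\delta)$.

Consider the times $\tau\le3N_0\ell$, while $J$ remains close to $J_a$ and below $J_b$. Uniform solutions that start within $\delta$ of $\mathbf u_i$ remain within $C\delta$ of it. By Lemma 1, $|\mathbf u-\mathbf u_i|\le C\delta$ on the two bulk intervals in the definition of $\mathcal K$, apart from margins of length $\ell^2$. Thus $\Theta=h(J_a)+O(\delta)$. Lemma 2(b) and continuity give $J=J_a+O(\delta)$ throughout this initial period. Comparison with $\mathbf e(F_{J_b})$ shows that $[x_I,(y_a-\delta)L]$ stays low.

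Lemma 8 now applies with a single half-line and $\varepsilon=C\delta$. By Lemma 3(b), $I$ is low until $w$ first equals $-1$. Since $\bar J$ crosses $J_c$ with positive slope, this happens at $[s_a+O(\delta)]L$.

Because $J_a$ is close to $J_c$, Lemma 6 applies up to that time. It reduces the interface to bounded width in a time $O(\delta L)$. Equation (15) gives its position. ∎

### B. The relay equation

For $p>0$, define $\Omega$ by $\Omega(\sigma)=p\sigma$ for $\sigma\le0$ and

$$
\Omega(\sigma)=p\sigma-|\Sigma(\sigma)|,\qquad
\Sigma(\sigma)=\bigcup_{\substack{\sigma'\le\sigma\\ \Omega(\sigma'-1)>0}}\big[c_+(\sigma-\sigma'),\,c_-(\sigma-\sigma')\big]. \tag{16}
$$

The unit delay makes this equation uniquely solvable step by step. Each interval on which $\Omega>0$ produces one solitary wave in $\Sigma$, one time unit later.

**Theorem 3.** *Assume that $c_->c_+$ and $p>0$. Suppose that $\Omega$ has finitely many zeros in $[0,\sigma_*]$ and changes sign at each. There is $N$ such that every solution that is ready at $\tau_*$, with spacing $N$ and rate $p$, satisfies*

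$$
J(\tau_*+D\sigma)=J_c+\frac{mD}{L}\,[\Omega(\sigma)+o(1)],\qquad 0\le\sigma\le\sigma_* . \tag{17}
$$

*Within $o(\ell)$, it follows the pattern formed by the waves of $X+D\Sigma(\sigma)$ and by the old high intervals, whose ends move with speeds $c_\pm$. Except within $o(1)$ of the zeros of $\Omega(\sigma-1)$, the interval $I$ is high where this function is positive and low where it is negative.*

*Proof.* Choose $N$ so that, during this time, no old interface meets a contact, another interface or a new wave.

While $|J-J_c|\le\eta_0$, Lemma 5 shows that the solution follows within $O(\ell)$ the old intervals together with a degenerate interval at $X$. Subtract (15) at $\tau_*$ from (15) at $\tau$. This gives $w=O(\ell)$ from time $\tau_*-\frac52N_0\ell$ on. By continuity, the solution exists and obeys this bound up to $\tau_*+\sigma_*D$.

In particular $J=J_c+o(1)$, so Lemma 5 applies with arbitrarily small $\eta$. The old interfaces therefore move with speeds $c_\pm$, up to a total error $o(\ell)$.

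Suppose that (17) holds on $[0,\sigma']$, as it does for $\sigma'=0$. For $\sigma\le\sigma'+\frac12$, the window $\mathcal W'$ of Lemma 3 lies in the range already controlled. Lemma 3 thus gives the statement about $I$.

Apply Lemma 5 to $I$ at each time when it is high or low. Since $|I|\to\infty$, consecutive propagated intervals overlap. They fill the waves of $X+D\Sigma(\sigma)$ and the complementary gaps, up to margins $o(\ell)$. The sharper form of Lemma 7 now yields

$$
L\,[h(J(\tau_*+D\sigma))-h(J(\tau_*))]=D\,[\,|\Sigma(\sigma)|-p\sigma\,]+o(\ell).
$$

Since $h'(J_c)=-1/m$, this is (17) on $[0,\sigma'+\frac12]$. Finitely many such steps complete the proof. ∎

We also need to continue beyond times of order $\ell$. Suppose that $\Omega$ is positive on just one bounded interval and negative afterwards. Take $\sigma_*$ large, and fix a small $\eta$.

For $\Delta\equiv\tau-\tau_*\ge\sigma_*D$, the interval $I$ stays low as long as $w\le-1$. If also $|J-J_c|\le\eta$, Lemma 5 shows that the same pattern is followed within $C\eta\Delta$. Lemma 7 then gives $|w|\le C\Delta$ and

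$$
\frac{w(\tau)}{m}=|S(\tau_*)\cap[0,L]|-|S(\tau)\cap[0,L]|+O(\eta\Delta+\ell). \tag{18}
$$

For large $L$, the implied constant is independent of $\eta$, $\sigma_*$ and $N$.

### C. Single shedding: proof of Theorem 1

Start at the time $\tau_0$ of Lemma 9, with $p=c_+$. The solution of (16) rises to $\Omega(1)=c_+$ and then has slope $-d$. It vanishes at $1+c_+/d$. Emission ends at $2+c_+/d$, when $\Omega=-d$. The slope is then $2c_+-c_-<0$, so there are no further zeros.

Until the first stage of (8) ends, Eq. (18) reads

$$
w/m=(2c_+-c_-)\Delta+O(\eta\Delta+\ell).
$$

Take $\eta$ small and $\sigma_*$ large. The conditions $w<-1$ and $|J-J_c|<\eta$ then persist from $\Delta=\sigma_*D$ to $\Delta=s_1L$, for some fixed $s_1>0$.

Let $\tau_1$ be the first time after $\tau_0+\sigma_*D$ at which $w=-1$. Until then $I$ is low. Lemma 8, with its time origin at $\tau_0+\sigma_*D$, applies to (8) with arbitrarily small $\varepsilon$. We know that $\tau_1-\tau_0\ge s_1L$ and that $\bar J<J_c$ on $(0,P)$. If the third stage is continued past $P$, then $\bar J$ exceeds $J_c$. Therefore

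$$
\tau_1-\tau_0=[P+o(1)]L .
$$

Lemmas 8 and 2(a), together with (11), give the convergence in (i) for this cycle. Theorem 3 gives (ii), because $\max\Omega=c_+$.

Since $J_a$ is close to $J_c$, the time $P-s_a$ lies inside the third stage, and $\bar J(P-s_a)=J_a$. Consider any time

$$
T=\tau_0+(P-s_a)L+o(L). \tag{19}
$$

The only interface in the sample is then at $y_aL+o(L)$. During the preceding time $\ell^2$ we have $J=J_a+o(1)$. Use Lemma 1 on $[0,x_I+\ell]$ and Lemma 2(a) beyond it. They give

$$
\mathbf u=\mathbf e(F_{J_a})+o(1)\ \text{ on }[0,(y_a-\delta)L],\qquad \mathbf u=\mathbf e_3(J_a)+o(1)\ \text{ on }[(y_a+\delta)L,L].
$$

Since $\inf_x(F_{J_b}-F_{J_a})>0$, it follows that $u(\cdot,T)\in\mathcal K$. All estimates are uniform on $\mathcal K$, so repeating the argument proves (i) and (ii) for every cycle.

For (iii) we need a return time that depends continuously on the data. Let $\chi$ be the inverse of $\bar J$ on the third stage, and set

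$$
T=L\,[\,2P-s_a-\chi(J(PL))\,].
$$

The number $P-\tau_0/L=P-s_a+O(\delta)$ lies inside that stage. Hence $\chi(J(PL))=P-\tau_0/L+o(1)$, and $T$ satisfies (19).

The map $u(\cdot,0)\mapsto u(\cdot,T)$ is thus a continuous map of the compact convex set $\mathcal K$ into itself. By Schauder's theorem it has a fixed point, which is a periodic solution. For this solution, $\tau_0+T$ is the first time after $T$ at which $w=-1$, so $T=\tau_1-\tau_0$. Integrating $dt=d\tau/J$ gives the stated period. ∎

### D. Multiple shedding: proof of Theorem 2

In this subsection $p=2c_+-c_->0$, so that $q=c_+/p$.

#### 1. Times of order $\ln L$

The solution of (16) with rate $c_+$ begins as in Sec. IV C. After the first emission its slope is now positive, and it crosses zero again at

$$
\sigma_1=2+\frac{c_+}{d}+\frac dp .
$$

Theorem 3, with $\sigma_*$ slightly above $\sigma_1+1$, proves the first assertion.

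Assume now that $c_->\frac32c_+$. Then $p<d$ and $q>2$. Suppose that $\Omega$ crosses zero upwards at $\sigma_n$, and that $\Sigma(\sigma_n)$ is a single interval. Let $g_n$ be the position of its left end at time $\sigma_n+1$. In particular, $g_1=qc_+>c_-$. The next step of (16) runs as follows.

1. At $\sigma_n+1$ we have $\Omega=p$. Emission begins, and the slope becomes $-2d$.
2. Emission lasts for a time $b=1+p/(2d)=c_-/(2d)$. When it ends, $\Omega=-2d$ and the slope becomes $p-d<0$.
3. The new wave overtakes the previous one at $\sigma_n+1+g_n/d$. This comes after the end of emission, because $g_n>c_-/2$. The slope returns to $p$.

The merger has moved the back of the wave a distance $g_n+c_+b$ upstream. Consequently,

$$
\sigma_{n+1}-\sigma_n=\frac{g_n+c_+b}{p},\qquad g_{n+1}=c_+(\sigma_{n+1}-\sigma_n-b).
$$

It follows that $g_{n+1}+c_+b=q\,(g_n+c_+b)$, and hence

$$
\sigma_{n+1}-\sigma_n=q^n(q+b).
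$$

All zeros are sign changes. Theorem 3 therefore applies on every bounded interval, which proves (10).

#### 2. Times between $\ln L$ and $L$

Now consider (16) with rate $p$. Its solution is positive only on $(0,b)$, and its final slope is $p-d<0$. So (18) is available. Fix $\eta$ small, then $\sigma_*$ large, and then $N$ large.

Choose a large fixed $n_0$, and apply Theorem 3 from $\tau_0$ up to $\sigma_{n_0}+\frac12$. Both $g_{n_0}$ and the time since the last merger become arbitrarily large with $n_0$. Lemma 6 reduces the interface widths from $o(\ell)$ to $2W_0$. Hence the solution is ready, with three interfaces and spacing $N$, at the first time $\tau_{n_0}$ near $\tau_0+D\sigma_{n_0}$ at which $w=-1$.

Suppose inductively that it is ready at $\tau_n$. Let $G_n\ge N\ell$ be the position of the first interface, and assume that $G_n\le\eta L/C$ with $C$ large. Theorem 3 shows that one wave is shed. This wave gains length at the rate $d$ until it overtakes the previous one. Equation (18) therefore becomes

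$$
\frac wm=\max\{-(d-p)\Delta,\ p\Delta-G_n\}+O(\eta\Delta+\ell),\qquad\Delta=\tau-\tau_n .
$$

For $\Delta\ge\sigma_*D$, the error is less than $(d-p)\Delta/2$. So $w$ next reaches $-1$ at a time $\tau_{n+1}$ satisfying

$$
\tau_{n+1}-\tau_n=\frac{G_n}{p}+O(\eta G_n+\ell),\qquad G_{n+1}=qG_n+O(\eta G_n+\ell). \tag{20}
$$

Throughout this step $|w|\le CG_n$, which justifies the condition $|J-J_c|\le\eta$.

The merger occurs at $\Delta=G_n/d+O(\eta G_n+\ell)$. Because $p<d$, this precedes $\tau_{n+1}$ by a fixed multiple of $G_n$, and hence by more than $6N_0\ell$. Lemma 6 keeps the three surviving interfaces of bounded width. The merged wave is longer than its predecessor, and the original front remains at a distance of order $L$ from that wave and from $x=L$. Thus the solution is ready at $\tau_{n+1}$, and the induction continues until $G_n$ is of order $L$.

By (20), $\tau_n-\tau_0$ is comparable to $G_n$. For any smaller fixed $\eta'$, Eq. (20) holds with $\eta'$ in place of $\eta$ while $G_n\le\eta'L/C$. Given any tolerance, all but a bounded number of the ratios $G_{n+1}/G_n$ are therefore within that tolerance of $q$. Since $G_n$ grows from order $\ell$ to order $L$, the number of steps is $[1+o(1)]\ln(L/\ell)/\ln q$. This is (9). ∎

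## V. CONCLUSIONS

Under hypothesis (M), we have proved that the trap-dominated Gunn oscillation exists in every sufficiently long sample when $c_->2c_+$. Step-like data return after each cycle to within $o(1)$ of the limit orbit, so errors in the waveform do not accumulate. The single shedding threshold $c_-=2c_+$ proposed in [3] is sharp.

To leading order, wave creation obeys the relay equation (16). Its delay is $D=(\theta/\kappa)\ln L$ for both kinds of front. For $\frac32c_+<c_-<2c_+$ it generates a geometric cascade. In this range the estimate of [4] gives $1<n<2$. That agrees with the number of new waves present at one time, which alternates between one and two. The total number shed is unbounded, because every merger forces another emission.

Several questions remain open.

- Hypothesis (M) fails if $K/(K+R)$ increases somewhere in $[E_-,E_+]$, as it does at the onset of impact ionization. We therefore do not claim to cover the coefficient curves simulated in [3,5]. Equation (16) makes sense for them, but its validity there is a conjecture.
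- We have not proved that the periodic solution is unique or asymptotically stable at fixed $L$.
- Theorem 2 does not count the waves when $c_-\le\frac32c_+$, and it does not describe the later, possibly chaotic, motion.

## APPENDIX A: PROOF OF LEMMA 3

Shift time so that the time of observation is $D$. We prove (a) and (c); part (b) follows by reversing the inequalities. In (a), Lemma 1 allows us to replace $w$ by $\min\{w,\ell^2\}$. We may thus assume that $|w|\le\ell^2$ on $\mathcal W$.

Put $x_1=X-5\kappa^{-1}\ln\ell$, so that $e^{\kappa x_1}/L=\ell^{-5}$. Choose $N_0\ge3\theta/\kappa$ with $\nu N_0/3\ge\Lambda/\kappa+2$. By (4), a bounded discrepancy in the initial data contributes $O(L^{-2})$ on $[0,x_1]$ after a time $N_0\ell/3$.

For $J=J_c\pm\ell^2/L$, the solution $F_J$ of (7) starts within $O(\ell^2/L)$ of a hyperbolic rest point with growth rate $\kappa+O(\ell^2/L)$. Comparison with these two layers gives

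$$
|\mathbf u-\mathbf e_2(J_c)|\le C\ell^2L^{-1}e^{\kappa x}\quad\text{on }[0,x_1]\times[D-\tfrac12N_0\ell,\,D]. \tag{A1}
$$

The right side is $O(\ell^{-3})$, and $x_I-x_1=o(\ell)$. This proves (c).

By (A1), the pair $(y,z)=\mathbf u-\mathbf e_2(J_c)$ satisfies

$$
y_\tau=-ky+k(B+\kappa)z,\qquad z_x=-Bz+y+\frac{w}{LV},\qquad z(0,\tau)=\frac{\rho w}{L}, \tag{A2}
$$

up to remainders $O(\ell^4L^{-2}e^{2\kappa x})$ in the two differential equations. The coefficients are those at $\mathbf e_2(J_c)$. The pair $e^{2\kappa x}(B+\frac32\kappa,\,1)$ is a strict supersolution of the homogeneous system. Hence the remainders change $z(x_1,\tau)$ by $O(\ell^{-6})$.

For the input $w=e^{\lambda\tau}$, with $|\lambda|$ small, (A2) has a positive solution with

$$
z_\lambda=\frac{e^{\lambda\tau}}{L}\left[\rho e^{\mu x}+\frac{e^{\mu x}-1}{\mu V}\right],\qquad\mu=\frac{k(B+\kappa)}{k+\lambda}-B=\kappa-\theta\lambda+O(\lambda^2).
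$$

Take $\lambda=\ell^{-1/2}$. For $D-\sqrt\ell\le\tau\le D$, both $\lambda(\tau-\theta x_1)$ and $\lambda^2x_1$ are bounded. At $x_1$ we therefore have

$$
z_0\ge\rho\,\ell^{-5},\qquad z_{\pm\lambda}\le C'\ell^{-5}.
$$

Put $\varepsilon=\rho/(4C')$. For large $L$, the hypotheses of (a) imply

$$
w\ge1-\varepsilon\,(e^{\lambda\tau}+e^{-\lambda\tau})\quad\text{on }\mathcal W,
$$

because outside $\mathcal W'$ one of the exponentials exceeds $\exp(\ell^{1/4})$. The comparison principle for (A2) now gives

$$
z(x_1,\tau)\ge z_0-\varepsilon(z_\lambda+z_{-\lambda})-O(\ell^{-6})\ge\tfrac13\rho\,\ell^{-5},\qquad D-\sqrt\ell\le\tau\le D .
$$

Finally, solve (7) for $x\ge x_1$, with current $J_c-\ell^2/L$ and $F(x_1)=E_2(J_c)+\frac13\rho\ell^{-5}$. This solution starts above the middle rest point by an amount of order $\ell^{-5}$. It enters any fixed neighborhood of $E_3$ within a distance $O(\ln\ell)$. Lemma 1 shows that on $I$, at time $D$,

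$$
\mathbf u\ge\mathbf e(F)-C\exp\big(3\Lambda\ell^{1/4}-\nu\ell^{1/2}\big).
$$

Hence $I$ is high. ∎

## APPENDIX B: AN EXAMPLE WITH EXPLICIT SPEEDS

We check that the hypotheses of both theorems can be met. Put $z=E-1$, and for $|z|\le\frac18$ take

$$
V=\frac1{1-z},\qquad k=1,\qquad a=\frac1{10}\Big[1-z+25z\Big(z^2-\frac1{100}\Big)\Big].
$$

With $\alpha=1.21$, the coefficients $K=V(1+a)/\alpha$ and $R=V-K$ are positive. Since $k$ is constant and $10a'=75z^2-\frac54<0$, hypothesis (M) holds.

The derivative $j'$ has the sign of $3z^2-2z^3-\frac1{100}$, which has exactly two zeros in the interval. They give $j_M\approx0.1009$ and $j_m\approx0.0990$. At $z=-\frac18$ we have $j<j_m$, and at $z=\frac18$ we have $j>j_M$. So (H1) holds.

Let $z_i=E_i(J)-1$. In (13) we have $\Gamma=J\sqrt c-1/\sqrt c$ and $f=-\frac52\prod_i(z-z_i)$, with $\sum_iz_i=0$. The substitution $z'=\pm\frac{\sqrt5}{2}(z-z_1)(z-z_3)$ yields

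$$
c_\pm(J)=\frac{e^{\mp2\psi}}{J},\qquad\sinh\psi=-\frac{3\sqrt5\,z_2(J)}{4\sqrt J}.
$$

In particular $J^*=\frac1{10}$. Choose $\rho$ by prescribing $z_2(J_c)<0$, and take $J_-<\frac1{10}<J_c<J_+$. Then $\rho J$ stays in $(0.9,1.1)\subset[E_-,E_+]$, so (H2) holds for every $\phi\in(E_1(J_c),E_3(J_c))$.

For $z_2(J_c)=-\frac1{20}$ the formula gives $c_-/c_+\approx2.84$, and Theorem 1 applies. For $z_2(J_c)=-\frac1{40}$ it gives $c_-/c_+\approx1.69$, and Theorem 2 applies with $q\approx3.3$.
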